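\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newcommand{\Le}{\mbox{\reflectbox{\upshape L}}}
\newcommand{\pattern}[4]{\ensuremath{\genfrac{}{}{0pt}{1}{#1#2}{#3#4}}}
\DeclareMathOperator{\Max}{Max}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}

\title{Antichains and pattern-avoiding fillings of polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Josuat-Verg\`es proved that the X-diagrams and the \Le-diagrams of any
\Le-complete polyomino are related by a bijection preserving zero-rows and
zero-columns. We give a short proof that treats all shapes at once. In both
families, the rows that can be added below a diagram are the up-sets of a
partial order on the columns, and the bijection comes from comparing the
antichains of the two orders. The same argument also gives a single bijection
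preserving zero-rows, zero-columns and unrestricted rows.
\end{abstract}

\section{Introduction}

The cells of the totally nonnegative Grassmannian are indexed by fillings of
Young diagrams that Postnikov \cite{AP} named \Le-diagrams. A second family of
fillings, the X-diagrams, encodes the acyclic orientations of Ferrers graphs.
Both make sense for arbitrary shapes.

\begin{definition}
A \emph{shape} is a finite set $S$ of cells $(i,j)$, in matrix coordinates. A
\emph{diagram} of shape $S$ assigns 0 or 1 to each cell. It \emph{contains} a
$2\times2$ pattern if some two rows and two columns cross in four cells of $S$
that carry this pattern. An \emph{X-diagram} contains neither \pattern1001 nor
\pattern0110. A \emph{\Le-diagram} contains neither \pattern1110 nor
\pattern0110.
\end{definition}

Postnikov showed by a recurrence that the two families have the same size when
$S$ is a Young diagram. Spiridonov \cite{AS} extended the recurrence to a larger
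class of shapes, described as follows in \cite[Section 4]{JV}.

\begin{definition}
A shape $S$ is \emph{\Le-complete} if, for $i<i'$ and $j<j'$, it contains
$(i,j)$ whenever it contains $(i,j')$, $(i',j)$ and $(i',j')$.
\end{definition}

Young diagrams in English or French notation are examples. We do not require
$S$ to be connected. For a \Le-complete shape, being a \Le-diagram means that no
0 has both a 1 above it and a 1 to its left.

\begin{definition}
A \emph{zero-row} or \emph{zero-column} is one with no 1 (possibly with no cell
at all). A row is \emph{restricted} if one of its 0s has a 1 above it, and
\emph{unrestricted} otherwise.
\end{definition}

Our purpose is to give a simple proof of the main result of Josuat-Verg\`es.

\begin{prop}[{\cite{JV}}]\label{main}
For every \Le-complete shape $S$ there is an explicit bijection $\Phi$ from the
X-diagrams of shape $S$ to the \Le-diagrams of shape $S$ that preserves the set
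of zero-rows and the set of zero-columns.
\end{prop}

The proof in \cite{JV} rests on a pivot column, selected by counting 0s, and on
an intermediate family of mixed diagrams. It is carried out first for Young
diagrams in English notation. For French notation the pivot is redefined through
a sequence of rectangles, and a further case analysis shows that the map is
still invertible. The general case is then reduced to this one. Later bijections
are limited to Young diagrams and pass through permutations: see Selig, Smith
and Steingr\'{\i}msson \cite{SSS} and, for a closely related family, B\'enyi and
Nagy \cite{BN}.

We keep two ideas from \cite{JV}: induction on the rows, and erasing repeated
columns. On Young diagrams in English notation we even obtain the same map. The
new point is that, in both families, the admissible bottom rows are the up-sets
of a poset. The elementary correspondence between up-sets and antichains
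\cite[Section 3.1]{EC1} then replaces the pivot rules, the mixed diagrams and
the successive classes of shapes.

A second bijection is outlined in \cite[Section 5]{JV}, which preserves
unrestricted rows in place of zero-rows. Our argument shows that there is no
need to choose between the two.

\begin{prop}\label{three}
For every \Le-complete shape $S$ there is an explicit bijection $\Psi$ from the
X-diagrams of shape $S$ to the \Le-diagrams of shape $S$ that preserves the sets
of zero-rows, of zero-columns and of unrestricted rows.
\end{prop}

Section \ref{orders} introduces the two partial orders. Section \ref{bij} proves
Proposition \ref{main} and gives an example. Section \ref{related} proves
Proposition \ref{three} and closes with some remarks.

\section{Two partial orders on the columns}\label{orders}

Let $S$ be a nonempty \Le-complete shape, and let $C$ be the set of columns that
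meet its bottom row. Removing this row leaves a \Le-complete shape $S'$. The
\emph{upper part} of a diagram is its restriction to $S'$. By \Le-completeness,
\begin{equation}\label{nested}
\text{if $a<b$ are in $C$, every row that meets column $b$ meets column $a$.}
\end{equation}

\begin{definition}
Let $H$ be a diagram of shape $S'$ and let $a,b\in C$.
\begin{itemize}
\item If $H$ is an X-diagram, write $a\prec_X b$ when some row of $H$ has a 0 in
column $a$ and a 1 in column $b$.
\item If $H$ is a \Le-diagram, write $a\prec_L b$ when $a<b$ and column $b$ of
$H$ contains a 1.
\end{itemize}
\end{definition}

In each family, $a\prec b$ says exactly that a 1 placed under column $a$ and a 0
placed under column $b$ would complete a forbidden pattern. Call $U\subseteq C$
an \emph{up-set} if $a\in U$ and $a\prec b$ imply $b\in U$.

\begin{lem}\label{poset}
In each family, $\prec$ is a strict partial order on $C$, in which the
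zero-columns of $H$ are minimal elements. Adding to $H$ a bottom row with its 1s
in the columns $U$ gives a diagram of the same family if and only if $U$ is an
up-set.
\end{lem}

\begin{proof}
Everything is immediate from the definition except the transitivity of
$\prec_X$. Note that $a\prec_X b$ excludes $b\prec_X a$, since $H$ is an
X-diagram. Suppose $a\prec_X b\prec_X c$. One of the two rows witnessing these
relations meets the rightmost of the columns $a,b,c$, so by \eqref{nested} it
meets all three. Its entries $x,y,z$ in columns $a,b,c$ satisfy $x\le y\le z$ by
the previous remark, and one of the inequalities is strict. Hence $x=0$ and
$z=1$, that is, $a\prec_X c$.
\end{proof}

Define the \emph{code} of an X-diagram or a \Le-diagram of shape $S$ to be the
set $A$ of minimal elements of its up-set $U$. In a finite poset, taking minimal
elements is a bijection from up-sets to antichains. Thus, in each family,
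\begin{equation}\label{code}
\parbox{0.85\textwidth}{a diagram of shape $S$ is the same thing as a diagram
$H$ of shape $S'$ together with an antichain $A$ of the order defined by $H$.}
\end{equation}

\section{The bijection $\Phi$ from X-diagrams to \Le-diagrams}\label{bij}

\subsection{The antichains of the two orders}

For a nonempty set $A\subseteq C$, let $p$ be its leftmost element and put
$A^*=A\setminus\{p\}$. If $A$ is empty, put $A^*=\emptyset$. By \eqref{nested},
every row that meets a column of $A^*$ meets column $p$. Call such a column a
\emph{copy} of column $p$ if each of its entries equals the entry of column $p$
in the same row. The definitions of the two orders now read:
\begin{itemize}
\item $A$ is an antichain for $\prec_X$ if and only if the columns in $A^*$ are
copies of column $p$;
\item $A$ is an antichain for $\prec_L$ if and only if the columns in $A^*$ are
zero-columns.
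\end{itemize}
To pass from the first condition to the second, we \emph{erase} the columns in
$A^*$, meaning that we fill them with 0s.

\begin{lem}\label{erase}
Fix $A\subseteq C$. Erasing $A^*$ is a bijection from the X-diagrams of shape
$S'$ for which $A$ is an antichain to the X-diagrams of shape $S'$ in which the
columns of $A^*$ are zero-columns. It preserves the set of zero-rows.
\end{lem}

\begin{proof}
We may assume $A\neq\emptyset$. The inverse operation fills the columns of $A^*$
with copies of column $p$, and we check that neither operation creates a
forbidden pattern. Erasing does not, because both columns of such a pattern
contain a 1. Suppose that a pattern is present after copying. Its two columns
differ, so at most one of them is in $A$. Replacing that one, if there is one,
by column $p$ gives a forbidden pattern that was present before copying.
Finally, a row that loses a 1 by erasing keeps a 1 in column $p$.
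\end{proof}

\subsection{The construction of $\Phi$}

\begin{proof}[Proof of Proposition \ref{main}]
We use induction on the number of rows, the empty shape being trivial. Let
$\Phi'$ be the bijection for $S'$. For each $A\subseteq C$ we have a chain of
bijections
\begin{align*}
&\{\text{X-diagrams of shape $S$ with code $A$}\}\\
\longleftrightarrow\;
&\{\text{X-diagrams $H$ of shape $S'$ for which $A$ is an antichain}\}\\
\longleftrightarrow\;
&\{\text{X-diagrams of shape $S'$ that are zero on the columns $A^*$}\}\\
\longleftrightarrow\;
&\{\text{\Le-diagrams $L$ of shape $S'$ that are zero on the columns $A^*$}\}\\
\longleftrightarrow\;
&\{\text{\Le-diagrams of shape $S$ with code $A$}\}.
\end{align*}
The first and the last are \eqref{code}, the second is Lemma \ref{erase}, and
the third is $\Phi'$, which preserves zero-columns. Letting $A$ vary defines the
bijection $\Phi$.

In both families the bottom row is a zero-row exactly when $A=\emptyset$. The
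other zero-rows are preserved by erasing and by $\Phi'$. Next, a zero-column of
the upper part that lies in $C$ is minimal, so it belongs to $U$ if and only if
it belongs to $A$. Hence, in both families, the zero-columns of a diagram are
the zero-columns of its upper part that lie outside $A$. These too are preserved
by erasing and by $\Phi'$.
\end{proof}

\subsection{An example}

Unwinding the induction gives two passes. Going up, we record the code $A$ of
each row and erase $A^*$ above it. Coming down, we fill each row with 1s in the
columns of $A$ and in those columns right of $p$ that already contain a 1, and
with 0s elsewhere. For instance, with the codes in bold type,
\[
\begin{matrix}
1&1&0&0& & \\
1&1&1&1&1&0\\
 &1&\mathbf1&0&\mathbf1&0
\end{matrix}
\qquad\overset{\Phi}{\longmapsto}\qquad
\begin{matrix}
\mathbf1&\mathbf1&0&0& & \\
0&0&\mathbf1&\mathbf1&0&0\\
 &0&\mathbf1&1&\mathbf1&0
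\end{matrix}
\]
The bottom row on the left has $U=\{2,3,5\}$. The only relation among these
columns is $3\prec_X2$, so its code is $\{3,5\}$. Column 5 of the upper part is
a shorter copy of column 3, and it is erased. The second row then has
$U=\{1,2,3,4\}$ and code $\{3,4\}$, and the first row has code $\{1,2\}$. On the
way down, the bottom row receives an extra 1 in column 4.

\section{Unrestricted rows and concluding remarks}\label{related}

Other ways of coding up-sets by antichains preserve other parameters. Let $Z$ be
the set of columns of $C$ that are zero-columns of the upper part, and let
$N=C\setminus Z$. The bottom row is unrestricted exactly when $N\subseteq U$.
Let $Q$ consist of the rightmost column of $N$, with $Q=\emptyset$ if
$N=\emptyset$.

\begin{lem}\label{recode}
For any partial order on $C$ in which the elements of $Z$ are minimal, there is
an explicit bijection $U\mapsto A$ from up-sets to antichains such that
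\[
\textup{(i)}\ A\cap Z=U\cap Z,\qquad
\textup{(ii)}\ N\subseteq U\Leftrightarrow A\subseteq Z,\qquad
\textup{(iii)}\ U=\emptyset\Leftrightarrow A=Q.
\]
\end{lem}

\begin{proof}
First put $A=(U\cap Z)\cup\Max(N\setminus U)$, where $\Max$ denotes the set of
maximal elements. This is an antichain, because the elements of $U\cap Z$ are
minimal and are not below any element outside $U$. We recover $U$ from
\[
U\cap Z=A\cap Z,\qquad
N\setminus U=\{b\in N: b\preceq c\text{ for some }c\in A\cap N\}.
\]
Conversely, for any antichain $A$ these formulas define a set $U$ with
$\Max(N\setminus U)=A\cap N$. To see that it is an up-set, let $a\prec b$ with
$b\notin U$. As $b$ is not minimal, it lies in $N\setminus U$, so $a\prec c$ for
some $c\in A\cap N$. In particular $a\notin A$, and the formulas give
$a\notin U$ whether $a$ is in $Z$ or in $N$.

This bijection satisfies (i) and (ii), and it sends $\emptyset$ to $\Max(N)$.
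Compose it with the exchange of the two antichains $\Max(N)$ and $Q$. This gives
(iii). It does not affect (i) or (ii), since these two antichains are either
both empty or both nonempty subsets of $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
In both families, take as the code of a diagram the antichain of Lemma
\ref{recode}. Then \eqref{code} still holds, and the same induction and the same
chain of bijections define $\Psi$. By (i), zero-columns are preserved as before.
So are the zero-rows of the upper part, and also its restricted rows, because a
0 below a 1 in a copy of column $p$ occurs in column $p$ as well.

It remains to compare the two bottom rows. Let $H$ and $L$ be the two upper
parts, as in the chain; they have the same zero-columns outside $A^*$. By (ii)
and the description of the antichains, on either side the bottom row is
unrestricted exactly when $A$ is empty or $p$ is a zero-column of the upper
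part. This is the same condition for $H$ and for $L$. By (iii), the bottom row
is a zero-row exactly when $A=Q$. If $|A|\ge2$, this fails on both sides. If
$|A|\le1$, then $A^*$ is empty, so $H$ and $L$ define the same set $Q$.
\end{proof}

For Young diagrams, the \Le-diagrams with no zero-column are the permutation
tableaux, so $\Psi$ also gives the correspondence of \cite[Corollary 1]{JV}.

On the side of \Le-diagrams, both codes are familiar. The first records the
topmost 1 of each column and the leftmost 1 of each row. The second records the
topmost 1 of each column and, in each row, the rightmost 0 having a 1 above it.
Encodings of these kinds were used for permutation tableaux by Burstein
\cite{Bu} and by Corteel and Nadeau \cite{CN}. On the side of X-diagrams, the
first code consists of the 1s of the bottom row that can be changed to 0 without
creating a pattern. This recalls the algorithm of Blass and Sagan \cite{BS} for
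acyclic orientations, although their result is not needed here.

Finally, suppose that $S$ is a Young diagram in English notation. The columns of
$C$ then have equal heights, and $\prec_X$ compares their numbers of 1s. So $p$
is the pivot column of \cite{JV}, the set $A^*$ consists of its repetitions, and
$\Phi$ is the bijection defined there.

\end{document}
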